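\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\calS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gc}{G_{\C}}
\newcommand{\fg}{\mathfrak g}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{nonumlemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\bf A Short Proof of the Nilpotent Orbit Theorem\\
for Variations of Mixed Hodge Structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\section{Introduction}

In this paper we give a short proof of Pearlstein's Nilpotent Orbit Theorem
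\cite[Theorem 5.1]{P}, which compares the period map of an admissible variation
of graded-polarized mixed Hodge structure
$$
        \V\to\Delta^*
$$
with the orbit of its limiting Hodge filtration under $e^{zN}$, where $N$ is
the logarithm of the monodromy. The pure case is due to Schmid \cite{Schmid}.
The search for a mixed version goes back to Deligne \cite{Deligne}, and the
notion of admissibility to Steenbrink and Zucker \cite{SZ}.
\vskip 10pt

The proof in \cite{P} rescales the period map so that it converges inside the
classifying space. The construction of this rescaling uses Schmid's Nilpotent
and $SL_2$ Orbit Theorems, the limiting mixed Hodge structure, its
$\delta$-splitting, and a theorem of Deligne which produces a grading of the
weight filtration $W$ adapted to $N$. The later proof of Hayama and Pearlstein
\cite{HP}, which treats several variables, rests on a relative compactness
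theorem from \cite{BP} (see also \cite{KNU}), and so again on the theory of
$SL_2$-orbits.

We use none of these results. The earlier arguments rescale at a critical rate,
at which the extension data may survive in the limit, and this forces a careful
choice of grading. But the estimate to be proved tolerates the loss of any power
of $y=\Im(z)$. We may therefore take an {\it arbitrary} real grading $Y$ of $W$
and rescale by $y^{mY}$, with $m$ so large that the extension data tend to zero.
The only analytic input is then the Schwarz lemma for horizontal maps into a
pure classifying space, which is also the starting point of Schmid's work. The
relative weight filtration plays no role, so the theorem holds without that half
of the admissibility hypothesis.
\vskip 10pt

The paper is arranged as follows. In \S 2, we describe the classifying space
$\M$ and its metric, and compute how a real grading distorts distances. In \S 3,
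we recall the admissibility conditions and construct the rescaling. In \S 4, we
deduce by a single argument that the nilpotent orbit enters $\M$ and that
$$
        d_{\M}(F(z),e^{zN}.F_{\infty})\leq Ky^{\beta}e^{-2\pi y}
$$
for large $y$. The argument applies to all the metrics allowed in
\cite[Theorem 5.9]{P}.

\begin{center}{\bf Acknowledgments}\end{center}

Two ideas are borrowed. The first is to rescale by a real grading of $W$ at a
polynomial cost in distance. This is Pearlstein's, and Lemma \eqref{scale}
reproves \cite[Theorem 2.5 and Lemma 5.7]{P}. The second is to return a pure
period map to a base point by a real matrix of polynomial size, under which
exponentially small errors stay exponentially small. This is Schmid's
\cite[\S 8]{Schmid}; see \cite{Deng} and \cite{SS} for recent treatments of the
pure case. The step which appears to be new is Theorem \eqref{rescale}, which
joins these two ideas directly.

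\section{Preliminary Remarks}

This section fixes notation, mostly following \cite[\S 3]{Schmid} and
\cite[\S 2]{P}. Let $V=V_{\Q}\otimes\C$ be a finite dimensional vector space
with a rational increasing filtration $W$. Fix Hodge numbers $h^{p,q}$ and
non-degenerate rational forms $\calS_k$ of parity $(-1)^k$ on the quotients
$Gr^W_k$. Let $L$ be the length of $W$, so that $L-1$ is the difference between
the largest and smallest weights.

Let $\D$ be the product over $k$ of the classifying spaces of
$\calS_k$-polarized Hodge structures on $Gr^W_k$ with the given Hodge numbers.
It is open in the product $\check\D$ of the compact duals. The groups
$$
        H_{\R}=\prod_k Aut(\calS_k,\R),\qquad H_{\C}=\prod_k Aut(\calS_k,\C)
$$
act transitively on $\D$ and $\check\D$ respectively. We equip $\D$ with an
$H_{\R}$-invariant hermitian metric, and write $z=x+iy$ for the coordinate on
the upper half-plane $U$. A holomorphic family of filtrations $F(z)$ is
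{\it horizontal} if $d/dz$ maps sections of $F^p$ to sections of $F^{p-1}$.

\begin{nonumlemma}[Schwarz Lemma, {\cite{GS}, \cite[Corollary 3.17]{Schmid}}]
There is a constant $C$ such that every holomorphic, horizontal map $U\to\D$
multiplies lengths of paths by at most $C$, where $U$ carries the Poincar\'e
metric $|dz|/y$.
\end{nonumlemma}

A decreasing filtration $F$ of $V$ induces filtrations $Gr(F)$ on the quotients
$Gr^W_k$. Set
$$
        \check\M=\{\,F\mid Gr(F)\in\check\D\,\},\qquad
        \M=\{\,F\mid Gr(F)\in\D\,\}.
$$
Let $\Gc$ be the group of automorphisms $g$ of $V$ which preserve $W$ and have
$Gr(g)\in H_{\C}$, and let $G_{\R}$ be its subgroup of real elements.

Now choose any real grading $Y$ of $W$. That is, choose real subspaces $E_k$
with $W_k=E_k\oplus W_{k-1}$, and let $Y$ act on $E_k$ as multiplication by $k$.
We identify $Gr^W_k$ with $E_k$ throughout. Then
$$
        \D\subseteq\M,\qquad \check\D\subseteq\check\M,\qquad
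        H_{\R}\subseteq G_{\R},\qquad H_{\C}\subseteq\Gc,
$$
and $Gr(g)$ is the block diagonal part of $g$.

A basis of $V$ adapted to both $F$ and $W$ shows that $F=u.Gr(F)$ for some
$u\in\Gc$ with $Gr(u)=1$. Hence $\check\M$ is a single $\Gc$-orbit in a flag
variety, and in particular a complex manifold. The equivariant map
$Gr:\check\M\to\check\D$ is holomorphic, so $\M$ is open in $\check\M$.

For $t>0$, the operator $t^Y$ acts by a scalar on each $E_k$. It therefore
normalizes $\Gc$, preserves $\check\M$ and $\M$, and fixes every point of $\D$.
Let $|\cdot|$ be the Hilbert--Schmidt norm on $End(V)$ given by a fixed inner
product for which the $E_k$ are orthogonal. Conjugation by $t^Y$ multiplies
$Hom(E_k,E_{k-j})$ by $t^{-j}$. Thus, for $t\geq1$ and $u\in\Gc$,
\begin{equation}\label{contract}
        Gr(u)=1\implies |t^Yut^{-Y}-1|\leq t^{-1}|u-1|.
\end{equation}

It remains to define the metric on $\M$, which is due to Kaplan (see
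\cite[\S 2]{P}). For $F\in\M$, Deligne's bigrading $V=\bigoplus I_F^{p,q}$ is
the unique one \cite[(2.13)]{CKS} such that
$$
        F^p=\bigoplus_{j\geq p}I_F^{j,l},\qquad
        W_k=\bigoplus_{j+l\leq k}I_F^{j,l},\qquad
        \overline{I_F^{p,q}}\equiv I_F^{q,p}
        \mod\bigoplus_{j<q,\,l<p}I_F^{j,l}.
$$
Let $h_F$ be the inner product on $V$ which makes this bigrading orthogonal and
equals $i^{p-q}\calS_{p+q}([v],[\bar w])$ for $v,w\in I_F^{p,q}$. The Lie algebra
of $\Gc$ inherits a bigrading $\bigoplus\fg_F^{j,l}$, which is orthogonal for the
form $Tr(\xi\zeta^*)$, with adjoints taken relative to $h_F$. The infinitesimal
action identifies $\bigoplus_{j<0}\fg_F^{j,l}$ with $T_F(\M)$, and this form
becomes the {\it mixed Hodge metric} of $\M$.

\begin{lemma}\label{scale}
The mixed Hodge metric is $G_{\R}$-invariant, and its distance function
satisfies
\begin{equation}\label{distort}
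        d_{\M}(t^{-Y}.F_1,t^{-Y}.F_2)\leq t^{L-1}d_{\M}(F_1,F_2),
        \qquad t\geq1.
\end{equation}
\end{lemma}
\begin{proof}
Let $a=gt^{-Y}$ with $g\in G_{\R}$ and $t\geq1$. Since $a$ is real and preserves
$W$, uniqueness of the bigrading gives $aI_F^{p,q}=I_{a.F}^{p,q}$. By the formula
for $h_F$, the map $a:I_F^{p,q}\to I_{a.F}^{p,q}$ is $t^{-p-q}$ times a unitary
map. The differential of $F\mapsto a.F$ is $Ad(a)$, which therefore carries
$\fg_F^{j,l}$ to $\fg_{a.F}^{j,l}$ and multiplies norms on it by $t^{-j-l}$.
These summands are orthogonal, and $-j-l\leq L-1$ for each non-zero one. Taking
$t=1$ gives the invariance, and taking $g=1$ gives \eqref{distort}.
\end{proof}

\section{Admissibility and Moderate Growth}

Let $\V\to\Delta^*$ be a variation of graded-polarized mixed Hodge structure
with unipotent monodromy $e^N$. Pulling back along $s=e^{2\pi iz}$ gives a
holomorphic, horizontal map
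$$
        F:U\to\M,\qquad F(z+1)=e^N.F(z),
$$
where $N\in Lie(G_{\R})$ is nilpotent. The formula $\psi(s)=e^{-zN}.F(z)$ then
defines a holomorphic map $\psi:\Delta^*\to\check\M$.

\begin{definition}[{\cite{SZ}, \cite[Definition 2.17]{P}}]\label{adm}
One calls $\V$ {\it admissible} if:
\begin{description}
\item{(a)} The map $\psi:\Delta^*\to\check\M$ has a limit $F_{\infty}$ at $s=0$.
\item{(b)} There is a relative weight filtration for $N$ and $W$, that is, an
increasing filtration $M$ with $NM_j\subseteq M_{j-2}$ which induces on each
$Gr^W_k$ the monodromy weight filtration of $N$ centered at $k$.
\end{description}
\end{definition}

\begin{remark}
Condition (a) is often phrased as follows: the Hodge filtration extends to the
canonical extension of $\V$, with each $Gr_F^pGr^W_k$ locally free. In that form
it says that $\psi$ converges to a filtration with the same graded Hodge numbers.
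The first bilinear relation passes to the limit, so this filtration lies in
$\check\M$.
\end{remark}

From now on we assume only (a). Fix a base point $F_0\in\D$. By Riemann's
extension theorem, $\psi$ is holomorphic at $0$. The orbit map $g\mapsto g.F_0$
is a holomorphic submersion of $\Gc$ onto $\check\M$, so it has local sections.
Hence there is a holomorphic $\Gc$-valued function $\gamma$, defined near $s=0$,
such that
\begin{equation}\label{normal}
        F(z)=e^{zN}\gamma(s).F_0,\qquad F_{\infty}=\gamma(0).F_0.
\end{equation}

All limits and $O$-estimates below are taken as $y\to\infty$, uniformly in the
strip $0\leq x\leq1$.

\begin{definition}
A $GL(V)$-valued function $g(z)$, defined in this strip for large $y$, is
{\it moderate} if $|g(z)|+|g(z)^{-1}|=O(y^{\nu})$ for some $\nu$. No continuity
is required.
\end{definition}

Products and inverses of moderate functions are moderate. So is $Gr(g)$, if $g$
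is moderate and $\Gc$-valued. The functions $\gamma(s)$ and $y^{mY}$ are
moderate, and so is $e^{zN}$ because $N$ is nilpotent.

\begin{lemma}\label{growth}
There is a moderate $H_{\R}$-valued function $r$ with $Gr(F(z))=r(z).F_0$.
\end{lemma}
\begin{proof}
Let $B$ be a compact neighborhood of $1$ in $H_{\R}$, and choose $c\geq1$ with
$|g^{\pm1}|\leq c$ for $g\in B$. The orbit map is open, so $B.F_0$ contains the
ball in $\D$ of some radius $\epsilon>0$ about $F_0$. The metric is invariant,
so every point within distance less than $\epsilon$ of $g.F_0$, $g\in H_{\R}$,
lies in $gB.F_0$.

For $y\geq1$, the path from $i$ to $x+i$ to $x+iy$ has Poincar\'e length at most
$1+\log y$. By the Schwarz Lemma, its image under the horizontal map $Gr(F)$ can
be cut into
$$
        n\leq 1+C(1+\log y)/\epsilon
$$
arcs of length less than $\epsilon$. Write $Gr(F(i))=r_0.F_0$ with
$r_0\in H_{\R}$. Following the arcs one at a time gives $Gr(F(z))=r(z).F_0$ with
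$r(z)\in r_0B^n$. Then $|r(z)^{\pm1}|=O(c^n)$, which is bounded by a power of
$y$.
\end{proof}

The next result replaces the $SL_2$ theory of the earlier proofs.

\begin{theorem}\label{rescale}{\bf [Rescaling]}
For $m>0$ sufficiently large, the moderate function $a(z)=r(z)\,y^{-mY}$
satisfies
$$
        a(z)^{-1}.F(z)\to F_0.
$$
\end{theorem}
\begin{proof}
Put $g=e^{zN}\gamma(s)$, so that $F(z)=g.F_0$. Passing to $Gr^W$ gives
$Gr(g).F_0=r.F_0$, so $Gr(g)^{-1}r$ fixes $F_0$. Consequently, the function
$$
        u=r^{-1}\,g\,Gr(g)^{-1}\,r
$$
satisfies
$$
        u.F_0=r^{-1}.F(z),\qquad Gr(u)=1.
$$
Since $u$ is moderate, $|u-1|=O(y^{m-1})$ once $m$ is large enough. By
\eqref{contract} with $t=y^m$, we then have $y^{mY}uy^{-mY}\to1$. As $y^{-mY}$
fixes $F_0$,
\[
        a^{-1}.F(z)=y^{mY}u.F_0=(y^{mY}uy^{-mY}).F_0\to F_0.\qedhere
\]
\end{proof}

\section{The Nilpotent Orbit Theorem}

We can now prove \cite[Theorem 5.1]{P}, with condition (b) omitted from the
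hypotheses.

\begin{theorem}\label{main}{\bf [Nilpotent Orbit Theorem]}
Let $\V\to\Delta^*$ be a variation of graded-polarized mixed Hodge structure
with unipotent monodromy $e^N$. Suppose that $\V$ is admissible, or merely that
it satisfies condition {\rm (a)} of Definition \eqref{adm}. Then:
\begin{description}
\item{(i)} As $s\to0$, $\psi(s)$ converges to a point $F_{\infty}$ of
$\check\M$.
\item{(ii)} The map $F_{nilp}(z)=e^{zN}.F_{\infty}$ from $\C$ to $\check\M$ is
holomorphic and horizontal, and sends some half-plane $\Im(z)>\alpha$ into $\M$.
\item{(iii)} There are constants $K$ and $\beta$ such that, in the mixed Hodge
metric,
$$
        d_{\M}(F(z),F_{nilp}(z))\leq K\Im(z)^{\beta}\exp(-2\pi\Im(z))
$$
whenever $\Im(z)$ is sufficiently large.
\end{description}
\end{theorem}

Part (i) is condition (a), just as in \cite{P}. The map $F_{nilp}$ is
holomorphic with values in $\check\M$ because $e^{zN}\in\Gc$. To see that it is
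horizontal, let $w\in F_0^p$. By \eqref{normal}, $e^{zN}\gamma(s)w$ is a section
of $F^p(z)$, so its derivative lies in $F^{p-1}(z)$. Multiplying the derivative
by $e^{-zN}$, we obtain
$$
        N\gamma(s)w+2\pi is\,\gamma'(s)w\in\gamma(s)F_0^{p-1}.
$$
Letting $s\to0$ gives $NF_{\infty}^p\subseteq F_{\infty}^{p-1}$. Since $N$
commutes with $e^{zN}$, this is the horizontality of $F_{nilp}$.

In view of Lemma \eqref{scale}, the remaining assertions follow from the next
theorem, which also contains \cite[Theorem 5.9]{P}.

\begin{theorem}\label{distance}{\bf [Distance Estimate]}
Let $\V$ be as in Theorem \eqref{main}, and let $d_{\M}$ be the distance function
of any $G_{\R}$-invariant Riemannian metric on $\M$ which satisfies
\eqref{distort}. Then there are constants $\alpha,K,\beta>0$ such that, for
$y>\alpha$,
$$
        F_{nilp}(z)\in\M,\qquad
        d_{\M}(F(z),F_{nilp}(z))\leq Ky^{\beta}e^{-2\pi y}.
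$$
\end{theorem}
\begin{proof}
Replacing $z$ by $z+1$ moves both $F(z)$ and $F_{nilp}(z)$ by $e^N\in G_{\R}$, so
we may assume that $0\leq x\leq1$. Join $F_{nilp}(z)$ to $F(z)$ in $\check\M$ by
the path
$$
        F_{\lambda}=e^{zN}\gamma(\lambda s).F_0,\qquad 0\leq\lambda\leq1.
$$
Let $a=r\,y^{-mY}$ be as in Theorem \eqref{rescale}, and put $b=a^{-1}e^{zN}$.
The function $b$ is moderate and its values normalize $\Gc$. By \eqref{normal},
\begin{equation}\label{path}
        a^{-1}.F_{\lambda}=\eta_{\lambda}.\bigl(a^{-1}.F(z)\bigr),\qquad
        \eta_{\lambda}=b\,\gamma(\lambda s)\gamma(s)^{-1}b^{-1}\in\Gc.
\end{equation}
We have $\eta_1=1$. Moreover, since $b$ is moderate and $|s|=e^{-2\pi y}$, there
is a $\mu>0$ such that, uniformly in $\lambda$,
\begin{equation}\label{speed}
        \Bigl|\frac{d\eta_{\lambda}}{d\lambda}\Bigr|
        =\bigl|s\,b\,\gamma'(\lambda s)\gamma(s)^{-1}b^{-1}\bigr|
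        =O(y^{\mu}e^{-2\pi y}).
\end{equation}

Because $\M$ is open in $\check\M$, we can choose compact neighborhoods $A$ of
$1$ in $\Gc$ and $\Omega$ of $F_0$ in $\M$ with $A.\Omega\subseteq\M$. For large
$y$, Theorem \eqref{rescale} gives $a^{-1}.F(z)\in\Omega$, and \eqref{speed}
gives $\eta_{\lambda}\in A$ for all $\lambda$. The path \eqref{path} therefore
lies in $\M$. The differential of the action is bounded on the compact set
$A\times\Omega$, so by \eqref{speed} this path has length
$O(y^{\mu}e^{-2\pi y})$.

Finally, apply $a=r\,y^{-mY}$. Both factors preserve $\M$, and hence
$F_{nilp}(z)\in\M$. The factor $r$ is an isometry, and by \eqref{distort} the
factor $y^{-mY}$ multiplies distances by at most $y^{m(L-1)}$. This proves the
estimate with $\beta=\mu+m(L-1)$.
\end{proof}

\begin{remark}
The exponent in Lemma \eqref{growth} does not depend on $\V$, and
$N^{\dim V}=0$. Hence one value of $\beta$ serves for all variations with
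classifying space $\M$. As in the statements of \cite{P}, we leave $\beta$
unspecified. The proof given there yields a particular value in terms of the
limiting mixed Hodge structure, and ours may be larger.
\end{remark}

We close by checking that Theorem \eqref{main} does cover variations which are
not admissible.

\begin{example}
Let $V_{\Q}$ have basis $e,f_1,f_2$, with
$$
        W_0=0,\qquad W_1=\text{span}(f_1,f_2),\qquad W_2=V
$$
and $\calS_1(f_1,f_2)=\calS_2([e],[e])=1$. Define $F_0\in\M$ by $F_0^2=0$,
$F_0^1=\text{span}(e,f_1+if_2)$ and $F_0^0=V$. Let $Ne=f_1$ and $Nf_1=Nf_2=0$.
Then
$$
        F(z)=e^{(z+s)N}.F_0,\qquad s=e^{2\pi iz},
$$
takes values in $\M$ because $Gr(N)=0$, and is horizontal because $F^2=0$ and
$F^0=V$. Condition (a) holds, since $\psi(s)=e^{sN}.F_0$. On the other hand,
$Gr(N)=0$ would force a relative weight filtration to equal $W$, whereas
$NW_2\not\subseteq W_0$. Thus condition (b) fails.
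\end{example}

\end{document}
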